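\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Jordan Algebras of Quasinilpotent Schatten Operators]{A Short Proof of Triangularizability for Jordan Algebras of Quasinilpotent Schatten Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A15; Secondary 17C65}


\begin{abstract}
By computing a trace on a finite dimensional spectral subspace, we prove that all products of elements of a Jordan algebra of compact quasinilpotent operators are quasinilpotent. This gives a short proof of Kennedy's theorem that a Jordan algebra of quasinilpotent Schatten operators is triangularizable, with no appeal to invariant subspace theorems for Lie algebras or semigroups.
\end{abstract}

\maketitle

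\section{Introduction}

A linear space of nilpotent matrices can be put in triangular form if it is closed under commutators, by Engel's Theorem, or under anticommutators, by a theorem of Jacobson \cite{jac}. Both statements survive in infinite dimensions. For Lie algebras, Wojty\'{n}ski \cite{woj1} treated quasinilpotent operators in a Schatten class. Shulman and Turovski\u{\i} \cite{st1} treated all compact quasinilpotent operators, building on the joint spectral radius and on Turovski\u{\i}'s theorem for semigroups \cite{tur}.

For Jordan algebras, Kennedy \cite{ken} proved triangularizability when the elements are quasinilpotent Schatten operators, and reducibility when they are compact and quasinilpotent and some nonzero element is of trace class. His proof uses trace identities, Wojty\'{n}ski's lemma on finite rank operators and an infinite dimensional Cartan criterion to produce an Engel ideal. It then invokes a reducibility theorem from the structure theory of Shulman and Turovski\u{\i} \cite{st2}. Kennedy, Shulman and Turovski\u{\i} \cite{kst} later removed the Schatten hypothesis by developing that structure theory for subgraded Lie algebras.

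Here we prove both of Kennedy's theorems from textbook results: the Riesz theory, the Baker--Campbell--Hausdorff formula, and the theorems of Lidski\u{\i} and Lomonosov. None of the results in the two preceding paragraphs is used. The new step is a direct proof that each element $K$ of the Lie algebra generated by the Jordan algebra is quasinilpotent. We write $K$ as a sum of products of two factors, and split each factor into approximate eigenvectors. This makes $K$ a finite sum of quasinilpotent operators which are approximate eigenvectors of $\ad(K)$, and the trace of a finite matrix then shows that $K$ has no nonzero eigenvalue.

\section{Preliminaries}

Throughout, $\mathcal{H}$ is a complex Hilbert space, operators are bounded and linear, and $\sigma(A)$ is the spectrum of $A$. We write $\{A,B\}=AB+BA$ and $\ad(A)B=[A,B]=AB-BA$. A compact quasinilpotent operator is called a Volterra operator. By the continuity of the spectrum on compact operators, a norm limit of Volterra operators is Volterra.

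We use the following elementary spectral theory \cite[Chapter 0]{rr1}. If $A$ and $B$ are operators, possibly on different spaces, then the spectrum of the map $X\mapsto AX-XB$ lies in $\sigma(A)-\sigma(B)$. In particular it is countable when $A$ and $B$ are compact. If an operator on a Banach space has countable spectrum, then its resolvent set is connected, so restriction to a closed invariant subspace does not enlarge the spectrum.

A Schatten operator is a member of one of the classes $\mathcal{C}_p$, $1\leq p<\infty$; the exponent may depend on the operator. These classes increase with $p$, and a product of at least $p$ members of $\mathcal{C}_p$ lies in the trace class $\mathcal{C}_1$. We need the following standard form of Lidski\u{\i}'s Theorem (see \cite{rin}).

\begin{theorem}[Lidski\u{\i}]\label{lidskii}
A trace class operator $T$ is quasinilpotent if and only if $\tr(T^k)=0$ for every $k\geq1$.
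\end{theorem}

A linear space of operators is a Jordan algebra if it is closed under $\{\cdot,\cdot\}$, and a Lie algebra if it is closed under $[\cdot,\cdot]$. Neither is assumed to be norm closed. A Jordan algebra $\mathcal{J}$ contains the positive powers of its elements. A word in $\mathcal{J}$ is a product $A_1\cdots A_n$ with $n\geq1$ and all $A_i\in\mathcal{J}$. Let $[\mathcal{J},\mathcal{J}]$ be the span of the commutators of elements of $\mathcal{J}$. Since $[[B,C],X]=\{B,\{C,X\}\}-\{C,\{B,X\}\}$, we have
\begin{equation}\label{triple}
[D,X]\in\mathcal{J}\qquad\text{for all }D\in[\mathcal{J},\mathcal{J}],\ X\in\mathcal{J}.
\end{equation}
Together with the Jacobi identity, this shows that $\mathcal{J}+[\mathcal{J},\mathcal{J}]$ is a Lie algebra.

Finally, let $\mathcal{L}$ be a norm closed Lie algebra of operators and let $n\geq 1$. By the Baker--Campbell--Hausdorff formula \cite[Chapter II]{bou}, if $K_1,\dots,K_n\in\mathcal{L}$ have sufficiently small norm, then $e^{K_1}\cdots e^{K_n}=e^K$ for some $K\in\mathcal{L}$.

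\section{Triangularization of an Associative Algebra}

We call a family of operators reducible if its members share a closed invariant subspace other than $0$ and $\mathcal{H}$. We call it triangularizable if it leaves invariant every member of some maximal chain of closed subspaces of $\mathcal{H}$. The only invariant subspace theorem we need is the following.

\begin{theorem}[Lomonosov \cite{lom}; see {\cite[Chapter 7]{rr2}}]\label{lomonosov}
An associative algebra of Volterra operators is triangularizable.
\end{theorem}

To apply it to the associative algebra generated by $\mathcal{J}$, we will show that every word in $\mathcal{J}$ is quasinilpotent. The trace then carries quasinilpotence from words to their linear combinations, as in the work of Nordgren, Radjavi and Rosenthal on semigroups \cite{nrr}.

\section{The Main Result}

For an operator $S$ on a Banach space $\mathcal{X}$, and for $\alpha\in\mathbb{C}$ and $r>0$, put
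\[
\mathcal{E}_{\alpha,r}(S)=\{x\in\mathcal{X}:\|(S-\alpha)^nx\|=O(r^n)\text{ as }n\to\infty\}.
\]
These are the approximate eigenvectors of the Introduction. Spectral manifolds of this kind, and their behaviour under products, were studied by Wojty\'{n}ski \cite{woj2} and by Shulman and Turovski\u{\i} \cite[Section 3]{st2}. We need two simple properties.

\begin{lemma}\label{approx}
Let $S$ be an operator on a Banach space $\mathcal{X}$, and let $r>0$.
\begin{enumerate}
\item If $\sigma(S)$ is countable, then each $x\in\mathcal{X}$ is a finite sum of vectors from the sets $\mathcal{E}_{\alpha,r}(S)$, $\alpha\in\mathbb{C}$.
\item If $|\mu-\alpha|>r$ for all $\mu\in\sigma(S)$, then $\mathcal{E}_{\alpha,r}(S)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Being compact and countable, $\sigma(S)$ can be partitioned into finitely many closed sets of diameter less than $r$. The space $\mathcal{X}$ is the sum of the corresponding Riesz subspaces. If $\alpha$ belongs to one of these sets, then $S-\alpha$ has spectral radius less than $r$ on its Riesz subspace, which therefore lies in $\mathcal{E}_{\alpha,r}(S)$.

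(2) The spectral radius of $(S-\alpha)^{-1}$ is less than $1/r$. So for $x\in\mathcal{E}_{\alpha,r}(S)$ we have $\|x\|\leq\|(S-\alpha)^{-n}\|\,\|(S-\alpha)^nx\|\to0$.
\end{proof}

The next lemma is modelled on the classical device, familiar from Cartan's criterion \cite{jac}, of taking a trace on a single weight space.

\begin{lemma}\label{criterion}
Let $K$ be a compact operator. Suppose that, for every $r>0$, $K$ is a finite sum of quasinilpotent operators from the sets $\mathcal{E}_{\gamma,r}(\ad(K))$, $\gamma\in\mathbb{C}$. Then $K$ is quasinilpotent.
\end{lemma}

\begin{proof}
Suppose that $0\neq\lambda\in\sigma(K)$. The Riesz decomposition gives $K=K_1\oplus K_2$ on a direct sum $\mathcal{H}_1\oplus\mathcal{H}_2$, not necessarily orthogonal, with $0<\dim\mathcal{H}_1<\infty$, $\sigma(K_1)=\{\lambda\}$ and $\lambda\notin\sigma(K_2)$. Choose $r>0$ so that $|\mu-\lambda|>2r$ for all $\mu\in\sigma(K_2)$.

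Write operators as block matrices $Z=(Z_{ij})$. Then $\ad(K)$ acts on each block separately, by $Z_{ij}\mapsto K_iZ_{ij}-Z_{ij}K_j$. Its spectrum on the $(1,1)$ block is $\{0\}$, and its spectrum on the $(2,1)$ block lies in $\{z:|z|>2r\}$.

Let $Z\in\mathcal{E}_{\gamma,r}(\ad(K))$ be quasinilpotent, and apply Lemma \ref{approx}(2) to these two blocks. If $|\gamma|>r$, then $Z_{11}=0$. If $|\gamma|\leq r$, then $Z_{21}=0$, so $Z_{11}$ is the restriction of $Z$ to a finite dimensional invariant subspace and is nilpotent. In both cases $\tr(Z_{11})=0$. Since $K$ is a finite sum of such operators $Z$, we obtain $\lambda\dim\mathcal{H}_1=\tr(K_1)=0$, a contradiction.
\end{proof}

The quasinilpotent summands will be products of two factors. The argument by inverses in the following lemma appears in Kennedy and Radjavi \cite[Section 5]{kr}.

\begin{lemma}\label{two}
Let $\mathcal{J}$ be a norm closed Jordan algebra of Volterra operators. If $X\in\mathcal{J}$ and $Y\in\mathcal{J}+\mathbb{C}1$, then $XY$ is quasinilpotent.
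\end{lemma}

\begin{proof}
Write $Y=c-B$ with $c\in\mathbb{C}$ and $B\in\mathcal{J}$. If $c\neq0$, then $Y^{-1}=\sum_{n\geq0}c^{-n-1}B^n$ lies in $c^{-1}+\mathcal{J}$, a set of invertible operators. So does $Y^{-1}-zX$ for every $z\in\mathbb{C}$. Hence $1-zXY=(Y^{-1}-zX)Y$ is always invertible, and $XY$ is Volterra. The case $c=0$ follows by letting $c\to0$.
\end{proof}

\begin{lemma}\label{lie}
Let $\mathcal{J}$ be a norm closed Jordan algebra of Volterra operators. Then $\mathcal{J}+[\mathcal{J},\mathcal{J}]$ consists of Volterra operators.
\end{lemma}

\begin{proof}
Let $K=D+A$ with $D\in[\mathcal{J},\mathcal{J}]$ and $A\in\mathcal{J}$, and put $K'=D-A$. By \eqref{triple}, the formulas
\begin{align*}
\Phi(X)&=KX-XK'=[D,X]+\{A,X\},\\
\Psi(Y)&=K'Y-YK=[D,Y]-\{A,Y\}
\end{align*}
define operators $\Phi$ and $\Psi$ on the Banach spaces $\mathcal{J}$ and $\mathcal{J}+\mathbb{C}1$ respectively. Both have countable spectrum, because $K$ and $K'$ are compact. Moreover $\ad(K)(XY)=\Phi(X)Y+X\Psi(Y)$, so by induction
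\[
(\ad(K)-\alpha-\beta)^n(XY)=\sum_{k=0}^n\binom{n}{k}\bigl((\Phi-\alpha)^kX\bigr)\bigl((\Psi-\beta)^{n-k}Y\bigr).
\]
Thus if $X\in\mathcal{E}_{\alpha,r/2}(\Phi)$ and $Y\in\mathcal{E}_{\beta,r/2}(\Psi)$, then $XY\in\mathcal{E}_{\alpha+\beta,r}(\ad(K))$.

Now $K=D+A\cdot1$ is a finite sum of products $XY$ with $X\in\mathcal{J}$ and $Y\in\mathcal{J}+\mathbb{C}1$. Given $r>0$, we split each factor by Lemma \ref{approx}(1) and expand, so that in every term $X\in\mathcal{E}_{\alpha,r/2}(\Phi)$ and $Y\in\mathcal{E}_{\beta,r/2}(\Psi)$ for some $\alpha$ and $\beta$. The new factors still lie in $\mathcal{J}$ and $\mathcal{J}+\mathbb{C}1$, so every term is quasinilpotent by Lemma \ref{two}. Lemma \ref{criterion} now shows that $K$ is quasinilpotent.
\end{proof}

We pass from the Lie algebra to arbitrary words by exponentiating. The use of the Baker--Campbell--Hausdorff formula for Lie algebras of quasinilpotent operators goes back to Wojty\'{n}ski \cite{woj3} and to Shulman and Turovski\u{\i} \cite{st1}.

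\begin{theorem}\label{words}
Every word in a Jordan algebra $\mathcal{J}$ of Volterra operators is quasinilpotent.
\end{theorem}

\begin{proof}
The norm closure of $\mathcal{J}$ is again a Jordan algebra of Volterra operators, so we may assume that $\mathcal{J}$ is closed. By Lemma \ref{lie}, the closure $\mathcal{L}$ of $\mathcal{J}+[\mathcal{J},\mathcal{J}]$ is a Lie algebra of Volterra operators. Given a word $W=A_1\cdots A_n$, consider the polynomial
\[
Q(t)=(1+tA_1)\cdots(1+tA_n)-1.
\]
For small $t\in\mathbb{C}$, the power series $\log(1+tA_i)$ define small elements of $\mathcal{J}$, so $Q(t)=e^{K(t)}-1$ with $K(t)\in\mathcal{L}$. Hence $Q(t)$ is quasinilpotent on some circle $|t|=\varepsilon>0$.

Since $W^m$ is the coefficient of $t^{nm}$ in $Q(t)^m$, Cauchy's estimate gives
\[
\|W^m\|^{1/m}\leq\varepsilon^{-n}\max_{|t|=\varepsilon}\|Q(t)^m\|^{1/m}.
\]
As $m$ runs through the powers of $2$, the continuous functions $\|Q(t)^m\|^{1/m}$ decrease to zero on the circle. The convergence is uniform by Dini's Theorem, so $W$ is quasinilpotent.
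\end{proof}

Both theorems of \cite{ken} now follow, independently of each other.

\begin{theorem}\label{traceclass}
A Jordan algebra $\mathcal{J}$ of Volterra operators with a nonzero element $F$ of trace class is reducible.
\end{theorem}

\begin{proof}
Let $\mathcal{I}$ be the span of the words in $\mathcal{J}$ having $F$ as a factor. It is a nonzero ideal in the associative algebra generated by $\mathcal{J}$. These words are of trace class, and have trace zero by Theorems \ref{words} and \ref{lidskii}. Hence $\tr(T^k)=0$ for all $T\in\mathcal{I}$ and $k\geq1$, and $\mathcal{I}$ consists of Volterra operators.

As $F$ is nonzero and quasinilpotent, $\dim\mathcal{H}>1$, so Theorem \ref{lomonosov} gives a nontrivial closed subspace $\mathcal{M}$ invariant under $\mathcal{I}$. The closed span of $\mathcal{I}\mathcal{M}$ and the common kernel of $\mathcal{I}$ are proper subspaces invariant under $\mathcal{J}$. If the first is zero, then the second contains $\mathcal{M}$, so one of them is nontrivial.
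\end{proof}

\begin{theorem}\label{main}
Every Jordan algebra $\mathcal{J}$ of quasinilpotent Schatten operators is triangularizable.
\end{theorem}

\begin{proof}
Let $T$ be a linear combination of words in $\mathcal{J}$. The finitely many elements of $\mathcal{J}$ involved lie in $\mathcal{C}_p$ for some integer $p$. For each $k\geq1$, the operator $T^{pk}$ is a linear combination of words of length at least $p$ in these elements. Such words are of trace class, and have trace zero by Theorems \ref{words} and \ref{lidskii}. Thus $T^p$ is of trace class and $\tr((T^p)^k)=0$ for all $k\geq1$, so $T$ is quasinilpotent. The associative algebra generated by $\mathcal{J}$ therefore consists of Volterra operators, and it is triangularizable by Theorem \ref{lomonosov}.
\end{proof}

The proof of Theorem \ref{words} uses traces only in finite dimensions, and is valid without change on any complex Banach space. If one is willing to quote Turovski\u{\i}'s theorem that a multiplicative semigroup of Volterra operators is triangularizable \cite{tur}, then Theorem \ref{words} also yields at once the result of \cite[Theorem 11.1]{kst} that every Jordan algebra of Volterra operators on a Banach space is triangularizable.

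\end{document}
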